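\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
Hafnian and pfaffian point processes of general quasi-free states on the CCR and CAR algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent Consider the canonical commutation relations (CCR) over $L^2(X,\sigma)$, where $\sigma$ is a non-atomic Radon measure on a locally compact Polish space $X$. Alshehri and Lytvynov realized the Cox process driven by the squared modulus of a centered Gaussian field as the joint spectral measure of the particle density of a particular quasi-free representation of the CCR. We treat all quasi-free states, both for the CCR and for the canonical anticommutation relations (CAR). The particle density exists if and only if the mean number of particles is locally finite. It is then given by a projection-valued measure on the configuration space that acts in the whole Fock space. Its distribution at the vacuum is a loop-hafnian point process for the CCR and a pfaffian point process for the CAR; the latter answers a question of Koshida. We determine exactly when the bosonic process is Cox, and find that the processes of Alshehri and Lytvynov are precisely the Cox members of the centered class. We also prove a converse of Macchi--Soshnikov type, and show that the tail $\sigma$-algebra is trivial for all the fermionic processes and for the bosonic ones with a bounded one-particle density operator.
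}

\section{Introduction}

\subsection{Hafnian and pfaffian point processes}

Throughout, $X$ is a locally compact Polish space carrying a non-atomic Radon measure $\sigma$, and $\mathcal B_0(X)$ is the family of pre-compact Borel subsets of $X$. We write $\ddot\Gamma(X)$ for the set of Radon measures $\gamma=\sum_i\delta_{x_i}$ on $X$, with the $\sigma$-algebra generated by the maps $\gamma\mapsto\gamma(\Delta)$, $\Delta\in\mathcal B_0(X)$. Those $\gamma$ whose points $x_i$ are distinct form a measurable subset $\Gamma(X)$, and a {\it point process} is a probability measure $\mu$ on $\Gamma(X)$. Let $(\gamma)_n$ be the sum of $\delta_{(x_{i_1},\dots,x_{i_n})}$ over all $n$-tuples of distinct indices. The {\it correlation functions} of $\mu$ are defined by $\int(\gamma)_n\,\mu(d\gamma)=k^{(n)}\sigma^{\otimes n}$.

For a symmetric $2n\times2n$ matrix $M=[m_{ij}]$ and $z\in\mathbb C^{2n}$, the {\it loop hafnian} \cite{BGQ} is
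$$\operatorname{lhaf}(M;z):=\sum_\nu\ \prod_{\{i,j\}\in\nu}m_{ij}\prod_{\{i\}\in\nu}z_i ,$$
where $\nu$ runs over the partitions of $\{1,\dots,2n\}$ into pairs and singletons. For $z=0$ this is the hafnian of $M$. For an antisymmetric $M$, the {\it pfaffian} is $\operatorname{pf}(M):=\sum_\nu(-1)^{\operatorname{cr}(\nu)}\prod_{\{i<j\}\in\nu}m_{ij}$, where $\nu$ runs over the partitions into pairs and $\operatorname{cr}(\nu)$ counts crossings.

We treat bosons ($\eps=1$) and fermions ($\eps=-1$) together. Given kernels with $\mathcal K_1(y,x)=\overline{\mathcal K_1(x,y)}$ and $\mathcal K_2(y,x)=\eps\mathcal K_2(x,y)$, and a function $\lambda:X\to\mathbb C$, put
$$\mathbb K(x,y):=\begin{bmatrix}\eps\,\mathcal K_2(x,y)&\mathcal K_1(x,y)\\ \eps\,\overline{\mathcal K_1(x,y)}&\overline{\mathcal K_2(x,y)}\end{bmatrix},\qquad \ell(x):=\big(\lambda(x),\overline{\lambda(x)}\big).$$
We study point processes whose correlation functions are
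\begin{equation}\label{corr}
k^{(n)}(x_1,\dots,x_n)=\begin{cases}\operatorname{lhaf}\big([\mathbb K(x_i,x_j)]_{i,j=1}^n;(\ell(x_1),\dots,\ell(x_n))\big),&\eps=1,\\[1mm]
\operatorname{pf}\,[\mathbb K(x_i,x_j)]_{i,j=1}^n,&\eps=-1.\end{cases}
\end{equation}
They are called {\it loop-hafnian} ({\it hafnian} if $\lambda=0$) and {\it pfaffian}, respectively. For $\eps=-1$ we always take $\lambda=0$. The values $\mathcal K_2(x,x)$ play no role, and we set them to zero. If $\mathcal K_2=0$ and $\lambda=0$, the process is permanental or determinantal.

A {\it Cox process} is a mixture of Poisson processes over a random intensity measure. When that measure is $R(x)\sigma(dx)$, we denote the process by $\Pi_R$. Suppose $G$ is a centered complex Gaussian field with locally integrable variance and
\begin{equation}\label{gauss}
\mathcal K_1(x,y)=\mathbb E\big(G(x)\overline{G(y)}\big),\qquad \mathcal K_2(x,y)=\mathbb E\big(G(x)G(y)\big).
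\end{equation}
By the Gaussian moment formula, $\Pi_R$ with $R=|\lambda+G|^2$ satisfies \eqref{corr} with $\eps=1$.

\subsection{Aim of the paper}

The {\it particle density} of a representation of the CCR or CAR over $\mathcal H:=L^2(X,\sigma)$ is formally
$$\rho(\Delta)=\int_\Delta A^+(x)A^-(x)\,\sigma(dx),\qquad\Delta\in\mathcal B_0(X).$$
Starting from a Gaussian field $G$, Alshehri and Lytvynov \cite{AL1} built a quasi-free representation of the CCR in which this expression makes sense. Their main theorem says that, on the cyclic subspace of the vacuum, the operators $\rho(\Delta)$ have joint spectral measure $\Pi_{|G|^2}$. Gauge-invariant states had been treated in \cite{Ly,LM}, and particle-hole transforms of gauge-invariant fermionic states were treated later in \cite{AL2}; see the survey \cite{Ly25}. On a countable space, Koshida \cite{Koshida} attached a pfaffian point process to every quasi-free state on the CAR algebra. He raised the question of a continuous analogue \cite[Subsection~1.3]{Koshida}, which is also recorded as open in \cite{AL1}.

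Our aim is to settle the problem for every quasi-free state. We prove the following.

\begin{itemize}
\item If the mean number of particles is locally finite, then the operators $\rho(\Delta)$ are essentially self-adjoint in the whole Fock space and have a joint projection-valued measure on $\Gamma(X)$. Its vacuum distribution satisfies \eqref{corr}. If the mean number in some $\Delta$ is infinite, then $\Delta$ almost surely contains infinitely many particles in every vector state (Theorem~\ref{main} and Proposition~\ref{infinite}).

\item The kernels that occur are exactly those for which the integral operator $K_1$ is locally of trace class, $K_2$ is locally Hilbert--Schmidt, and
\begin{equation}\label{adm}
(K_1f,f)+2\Re(K_2\bar f,h)+\|h\|^2+\eps(K_1h,h)\ge0
\end{equation}
for all compactly supported $f,h\in\mathcal H$. In particular, \eqref{adm} implies that the process \eqref{corr} exists. For $\lambda=0$, it is also necessary if existence is required after every local unitary change of basis (Theorem~\ref{converse}).

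\item The bosonic process is Cox if and only if $|(K_2\bar h,h)|\le(K_1h,h)$ for all $h$ (Theorem~\ref{cox}). Thus no state violating this inequality can be reached through a random intensity. An example is the Bogoliubov ground state of a Bose gas in $\R^3$.

\item The tail $\sigma$-algebra is trivial for all the fermionic processes, and for the bosonic ones with bounded $K_1$ (Theorem~\ref{tail}). For determinantal processes with a Hermitian kernel, this was a conjecture of Lyons, proved in \cite{OO,BQS,Lyons}.
\end{itemize}

Several other results are close to ours. Fichtner and Freudenberg \cite{FF} associated a point process, the position distribution, with every locally normal bosonic state. The relation between normality, number operators and Hilbert--Schmidt conditions is classical \cite{Chaiken,AY,BR}, and Proposition~\ref{infinite} is a version of it that we prove directly. For finitely many modes, hafnian formulas for general Gaussian states underlie Gaussian boson sampling \cite{GBS}, which was viewed as a point process in \cite{JAQK}. The total particle number of a Gaussian state was studied in \cite{PS,AKG} for finitely many modes, and in \cite{CRT} for squeezed vacua with countably many modes. The existence theorems for pfaffian processes in \cite{Kargin} are formulated for quaternion kernels; see \cite[Subsection~1.2]{Koshida} for the difference between the symmetry classes.

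\subsection{Organization of the paper}

Our starting point is to define $\rho(\Delta)$ as $\sum_iA^+(e_i)A^-(e_i)$, where $(e_i)$ is an orthonormal basis of $L^2(\Delta,\sigma)$. This needs no special form of the representation. In Section~\ref{s2} we realize quasi-free states in a Fock space and describe their kernels. In Section~\ref{s3} we decide when the series converges and construct the projection-valued measure. The main theorem is in Section~\ref{s4}. Sections~\ref{s5}, \ref{s6} and~\ref{s7} deal with the Cox property, the necessity of \eqref{adm}, and tail events.

\section{Fock-space realization of quasi-free states}\label{s2}

Inner products are linear in the first argument, $[A,B]_\eps:=AB-\eps BA$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $\mathcal H_\Delta:=L^2(\Delta,\sigma)\subset\mathcal H$ and $\mathcal V:=\bigcup_{\Delta\in\mathcal B_0(X)}\mathcal H_\Delta$.

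Let $\mathcal E$ be a complex Hilbert space, and let $\mathfrak F$ be the symmetric ($\eps=1$) or antisymmetric ($\eps=-1$) Fock space over $\mathcal E$, with vacuum $\Omega$. Denote by $\mathfrak D_k$ the space of vectors with at most $k$ particles, and put $\mathfrak D:=\bigcup_k\mathfrak D_k$. The creation operator $a^+(g)$ and its adjoint $a^-(g)$ are considered on $\mathfrak D$. In contrast to \cite{AL1}, our annihilation operators are {\it antilinear} in their argument. We have $[a^-(f),a^+(g)]_\eps=(g,f)$, and $a^\pm(g)$ has norm at most $\sqrt{k+1}\,\|g\|$ on $\mathfrak D_k$. Put $b(g):=a^+(g)+a^-(g)$.

The differential second quantization $d\Gamma(S)$ has norm at most $k\|S\|$ on $\mathfrak D_k$. Hence, for a bounded linear or antilinear map $L$ into $\mathcal E$ and an orthonormal system $(e_i)$,
\begin{equation}\label{number}
\sum_i\|a^-(Le_i)\psi\|^2\le k\|L\|^2\|\psi\|^2,\qquad\psi\in\mathfrak D_k.
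\end{equation}
If $b_j=a^+(f_j)+a^-(g_j)+z_j$ with $z_j\in\mathbb C$ ($z_j=0$ when $\eps=-1$), then Wick's formula reads
\begin{equation}\label{wick}
(b_1\dotsm b_n\Omega,\Omega)=\sum_\nu\eps^{\operatorname{cr}(\nu)}\prod_{\{i<j\}\in\nu}(f_j,g_i)\prod_{\{i\}\in\nu}z_i ,
\end{equation}
the sum being over partitions into pairs and singletons.

Let $\mathbb A$ be the unital $*$-algebra with generators $A^+(h)$, linear in $h\in\mathcal V$, and $A^-(h)=A^+(h)^*$, subject to
\begin{equation}\label{ccr}
[A^-(f),A^-(h)]_\eps=0,\qquad[A^-(f),A^+(h)]_\eps=(h,f).
\end{equation}
Let $\mathbb A_1$ be the linear span of the generators. A state $\tau$ on $\mathbb A$ is {\it quasi-free} if, for $b_j\in\mathbb A_1$, the value $\tau(b_1\dotsm b_n)$ is the right-hand side of \eqref{wick} with $\tau(b_i)$ in place of $z_i$ and $\tau(b_ib_j)-\tau(b_i)\tau(b_j)$ in place of $(f_j,g_i)$. For $\eps=-1$ one also requires $\tau=0$ on $\mathbb A_1$.

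By a {\it quasi-free representation} we mean operators on $\mathfrak D$ of the form
\begin{equation}\label{rep}
A^+(h)=a^+(Uh)+a^-(Vh)+\overline{\phi(h)},\qquad A^-(h)=a^-(Uh)+a^+(Vh)+\phi(h).
\end{equation}
Here $U:\mathcal V\to\mathcal E$ is linear, $V:\mathcal V\to\mathcal E$ and $\phi:\mathcal V\to\mathbb C$ are antilinear, $\phi=0$ if $\eps=-1$, and
\begin{equation}\label{UV}
(Vh,Uf)=\eps(Vf,Uh),\qquad(Uh,Uf)=(h,f)+\eps(Vf,Vh).
\end{equation}
No continuity is assumed. Relations \eqref{UV} are equivalent to \eqref{ccr}, and the vacuum state $\tau(a):=(a\Omega,\Omega)$ is quasi-free by \eqref{wick}.

It is well known that every quasi-free state $\tau$ arises in this way. Indeed, let $\mathcal E$ be the Hilbert space obtained from $\mathbb A_1$ with the nonnegative form $(b,c):=\tau(c^*b)-\tau(c^*)\tau(b)$. Let $Uh$ and $Vh$ be the classes of $A^+(h)$ and $A^-(h)$, and let $\phi(h):=\tau(A^-(h))$. Then \eqref{ccr} gives \eqref{UV}. The vacuum state of \eqref{rep} has the same first and second moments as $\tau$, so it equals $\tau$.

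The {\it mean number of particles} in $\Delta\in\mathcal B_0(X)$ is
$$\mathfrak n(\Delta):=\sup\sum_i\tau\big(A^+(e_i)A^-(e_i)\big)=\sup\sum_i\big(\|Ve_i\|^2+|\phi(e_i)|^2\big),$$
where the supremum is over finite orthonormal systems in $\mathcal H_\Delta$. Write $U_\Delta$, $V_\Delta$ for the restrictions to $\mathcal H_\Delta$. Then $\mathfrak n(\Delta)<\infty$ means that $V_\Delta$ is Hilbert--Schmidt and $\phi$ is bounded on $\mathcal H_\Delta$. In that case $U_\Delta$ is bounded by \eqref{UV}. We call the representation {\it locally finite} if $\mathfrak n(\Delta)<\infty$ for all $\Delta\in\mathcal B_0(X)$.

For $\mathcal K_j\in L^2_{\rm loc}(X^2)$ and $f,h\in\mathcal V$, we write $(K_jf,h):=\int\mathcal K_j(x,y)f(y)\overline{h(x)}\,d\sigma^{\otimes2}$. The operator in $\mathcal H_\Delta$ with kernel $\mathcal K_j$ is denoted by $K_j^\Delta$. A pair $(\mathcal K_1,\mathcal K_2)$ of such kernels is {\it regular} if it has the symmetries stated in the Introduction, each $K_1^\Delta$ is of trace class, and $\Tr K_1^\Delta=\int_\Delta\mathcal K_1(x,x)\,\sigma(dx)$. The last condition only fixes $\mathcal K_1$ on the diagonal. A regular pair is {\it admissible} if \eqref{adm} holds for all $f,h\in\mathcal V$.

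\begin{proposition}\label{kernels}
A locally finite quasi-free representation determines functions $\lambda\in L^2_{\rm loc}(X)$, $v\in L^2_{\rm loc}(X;\mathcal E)$ and an admissible pair through
\begin{gather*}
\phi(h)=\int\bar h\lambda\,d\sigma,\qquad Vh=\int\bar hv\,d\sigma,\\
\mathcal K_1(x,y)=(v(x),v(y)),\qquad(K_2\bar f,h)=(Vf,Uh).
\end{gather*}
Every admissible pair arises in this way, together with any $\lambda\in L^2_{\rm loc}(X)$ if $\eps=1$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\mathcal H_\Delta$. On $\Delta$ put $\lambda:=\sum_i\phi(e_i)e_i$ and $v:=\sum_ie_i(\cdot)Ve_i$, and on $\Delta^2$ put $\mathcal K_2:=\sum_{i,j}(Ve_j,Ue_i)\,e_i\otimes e_j$. These series converge in $L^2$, the last one because $\sum_{i,j}|(Ve_j,Ue_i)|^2\le\|U_\Delta\|^2\|V_\Delta\|_2^2$. The stated identities hold on $\mathcal H_\Delta$ and determine the functions a.e., so the definitions for different $\Delta$ agree. We have $(K_1h,h)=\|Vh\|^2$ and $\Tr K_1^\Delta=\|V_\Delta\|_2^2=\int_\Delta\|v\|^2d\sigma$. By \eqref{UV}, $\mathcal K_2$ has the required symmetry and the left-hand side of \eqref{adm} equals $\|Vf+Uh\|^2$.

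Conversely, give $\mathcal V\times\mathcal V$ the scalar multiplication $z(f,h):=(\bar zf,zh)$. For an admissible pair, \eqref{adm} is a nonnegative Hermitian form on this space. Let $\mathcal E$ be the associated Hilbert space, and let $Vf$, $Uh$ be the classes of $(f,0)$, $(0,h)$. By polarization,
$$(Vf,Vh)=(K_1h,f),\quad(Uh,Uf)=(h,f)+\eps(K_1h,f),\quad(Vf,Uh)=(K_2\bar f,h).$$
So \eqref{UV} holds and $\|V_\Delta\|_2^2=\Tr K_1^\Delta<\infty$. It remains to set $\phi(h):=\int\bar h\lambda\,d\sigma$.
\end{proof}

\begin{example}\label{exAL}
In the notation of \cite[Section~6]{AL1}, the representation used there is \eqref{rep} with $\eps=1$, $\phi=0$, $\mathcal E=\mathcal H\oplus\mathcal G$, $Uh=(h,\int h\,\mathcal JL_2\,d\sigma)$ and $Vh=(0,\int\bar hL_1\,d\sigma)$. It is locally finite, and its kernels are given by \eqref{gauss}.
\end{example}

\begin{example}\label{exBog}
Let $X=\R^d$ with Lebesgue measure and $\mathcal E=\mathcal H$. Write $u(D)$ for multiplication of the Fourier transform $\hat h(p)=\int e^{-2\pi ip\cdot x}h(x)\,dx$ by $u(p)$. For $\eps=1$, take a constant $\lambda\ge0$ and an even function $r\ge0$ with $0\ne\sinh r\in L^2(\R^d)$, and put
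$$Uh=\cosh r(D)\,h,\qquad Vh=-\sinh r(D)\,\bar h.$$
These vectors lie in $\mathcal H$ because $\hat h\in L^2\cap L^\infty$ for $h\in\mathcal V$. Relations \eqref{UV} hold, and $\mathfrak n(\Delta)=\sigma(\Delta)(\lambda^2+\|\sinh r\|^2)$. The Bogoliubov ground state corresponds to $d=3$ and $r(p)=\frac14\log(1+a|p|^{-2})$ with $a>0$.

For $\eps=-1$, an odd real function $r$ with $\sin r\in L^2(\R^d)$ similarly gives a locally finite representation of BCS type, with $Uh=\cos r(D)\,h$ and $Vh=\sin r(D)\,\bar h$.
\end{example}

\section{Particle density and correlation functions}\label{s3}

Fix a quasi-free representation. A tilde denotes the closure of an operator. We call a Hermitian operator $A$ on $\mathfrak D$ {\it tame} if there is $c>0$ such that, for each $k$, it maps $\mathfrak D_k$ into $\mathfrak D_{k+2}$ with norm at most $c(k+1)$. The operators $b(g)$ are tame. So is
$$N_F:=\sum_iA^+(e_i)A^-(e_i),$$
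where $(e_i)$ is any orthonormal basis of a finite-dimensional space $F\subset\mathcal V$. This operator counts the particles in the modes from $F$.

\begin{lemma}\label{tame}
A tame operator is essentially self-adjoint, and all vectors in $\mathfrak D$ are analytic for it. If two tame operators commute on $\mathfrak D$, then the spectral projections of their closures commute.
\end{lemma}

\begin{proof}
For $\psi\in\mathfrak D_k$ we have $\|A^n\psi\|\le(2c)^n\frac{(k+n)!}{k!}\|\psi\|\le2^k(4c)^nn!\,\|\psi\|$. Nelson's analytic vector theorem \cite[Theorem~X.39]{RS} gives the first claim, and $e^{it\tilde A}\psi$ is the sum of its power series for $|t|<1/(4c)$. Let $B$ be tame with the same constant and commute with $A$. Then $(A^n\psi,B^m\psi')=(B^m\psi,A^n\psi')$ for $\psi,\psi'\in\mathfrak D$. Summing the series gives
$$(e^{it\tilde A}\psi,e^{-is\tilde B}\psi')=(e^{is\tilde B}\psi,e^{-it\tilde A}\psi'),\qquad|s|,|t|<1/(4c).$$
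So the two unitary groups commute for small $s,t$, hence for all $s,t$.
\end{proof}

\begin{proposition}\label{density}
Let $\mathfrak n(\Delta)<\infty$, and let $(e_i)$ be an orthonormal basis of $\mathcal H_\Delta$. The series
\begin{equation}\label{rho}
\rho(\Delta)\psi:=\sum_iA^+(e_i)A^-(e_i)\psi,\qquad\psi\in\mathfrak D,
\end{equation}
converges in norm and defines a nonnegative tame operator that does not depend on the basis. For $h\in\mathcal V$,
\begin{equation}\label{comm}
[A^-(h),\rho(\Delta)]=A^-(\chi_\Delta h),\qquad[\rho(\Delta),A^+(h)]=A^+(\chi_\Delta h),
\end{equation}
with ordinary commutators. If also $\mathfrak n(\Delta')<\infty$, then $\rho(\Delta)$ and $\rho(\Delta')$ commute, and their sum is $\rho(\Delta\cup\Delta')$ when the sets are disjoint.
\end{proposition}

\begin{proof}
Put $u_i:=Ue_i$ and $v_i:=Ve_i$. The map $f\otimes g\mapsto a^+(f)a^+(g)$ extends linearly and continuously to operators $a_2^+(t)$, $t\in\mathcal E^{\otimes2}$. Both $a_2^+(t)$ and its adjoint have norm at most $(k+2)\|t\|$ on $\mathfrak D_k$. By \eqref{rep}, the $n$th partial sum in \eqref{rho} is
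$$d\Gamma(S_n)+a_2^+(t_n)+a_2^+(t_n)^*+b(w_n)+\sum_{i\le n}\big(\|v_i\|^2+|\phi(e_i)|^2\big),$$
where
\begin{gather*}
S_n=\sum_{i\le n}\big((\cdot,u_i)u_i+\eps(\cdot,v_i)v_i\big),\\
t_n=(U_\Delta\otimes1)\sum_{i\le n}e_i\otimes v_i,\qquad w_n=(U+V)\sum_{i\le n}\phi(e_i)e_i .
\end{gather*}
Since $U_\Delta$ and $V_\Delta$ are bounded, the $S_n$ are uniformly bounded and converge strongly. Hence $d\Gamma(S_n)$ converges strongly on each $\mathfrak D_k$. The vectors $t_n$ and $w_n$ converge because $\sum_i(\|v_i\|^2+|\phi(e_i)|^2)<\infty$. This proves convergence and tameness.

The number $(\rho(\Delta)\psi,\psi)=\sum_i\|A^-(e_i)\psi\|^2$ is the squared Hilbert--Schmidt norm of the bounded map $\mathcal H_\Delta\ni h\mapsto A^-(h)\psi$. So $\rho(\Delta)$ is nonnegative, independent of the basis, and additive in $\Delta$.

For either sign $\eps$, relations \eqref{ccr} give $[A^-(h),A^+(e_i)A^-(e_i)]=A^-((h,e_i)e_i)$. Summing over $i$ gives the first formula in \eqref{comm}, and the second is its adjoint. By \eqref{comm}, $\rho(\Delta)$ commutes with $A^+(e)A^-(e)$ whenever $\chi_\Delta e\in\{0,e\}$. Since $\mathcal H_{\Delta'}$ has an orthonormal basis of such vectors, $\rho(\Delta)$ commutes with $\rho(\Delta')$.
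\end{proof}

If $\mathfrak n(\Delta)=\infty$, no other choice of domain can help, as we now show.

\begin{proposition}\label{infinite}
Let $\mathfrak n(\Delta)=\infty$. Then $\chi_{[0,a]}(\tilde N_F)\to0$ strongly for every $a>0$, as $F$ increases through the finite-dimensional subspaces of $\mathcal H_\Delta$.
\end{proposition}

\begin{proof}
Let $q_F$ be the closed quadratic form of $1+\tilde N_F$. These forms have the common core $\mathfrak D$ and increase with $F$. Hence $T_F:=(1+\tilde N_F)^{-1}$ decreases strongly to some $T\ge0$. As $\chi_{[0,a]}(\tilde N_F)\le(1+a)T_F$, it suffices to prove $T=0$.

Suppose that $\psi:=T\xi\ne0$ for a unit vector $\xi$. For $F\subset F'$ we have $q_F(T_{F'}\xi)\le q_{F'}(T_{F'}\xi)\le1$. Closed forms are lower semicontinuous, so $q_F(\psi)\le1$ for all $F$.

We first show that $U_\Delta$ and $V_\Delta$ are bounded. For $\eps=-1$ this follows from \eqref{UV}. Let $\eps=1$, let $h\in\mathcal H_\Delta$ be a unit vector, and put
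$$B:=A^+(h)+A^-(h)=b(Uh+Vh)+2\Re\phi(h).$$
For $\eta\in\mathfrak D$ we have $\|A^-(h)\eta\|^2\le\|A^+(h)\eta\|^2=q_{\mathbb Ch}(\eta)$. Therefore $\psi$ lies in the domain of $\tilde B$ and $\|\tilde B\psi\|\le2$. With $t:=\|\psi\|/4$, this gives $|(e^{it\tilde B}\psi,\psi)|\ge\|\psi\|^2/2$ for all such $h$. On the other hand, $e^{i\tilde b(g)}\to0$ weakly as $\|g\|\to\infty$, since its matrix element between two fixed exponential vectors has modulus $\exp(-\|g\|^2/2+O(\|g\|))$. Thus $U+V$ is bounded on $\mathcal H_\Delta$, and so are its linear and antilinear parts.

Let $\psi_l$ be the $l$-particle component of $\psi$, with $\psi_{-1}:=0$, and let $(e_i)$ be an orthonormal basis of $F$. Approximating $\psi$ in the norm $q_F^{1/2}$ by vectors from $\mathfrak D$, we get, for each $l$,
$$\sum_i\big\|a^-(Ue_i)\psi_{l+1}+\phi(e_i)\psi_l+a^+(Ve_i)\psi_{l-1}\big\|^2\le1.$$
Let $k$ be the least index with $\psi_k\ne0$. Taking $l=k$ and using \eqref{number}, we bound $\sum_i|\phi(e_i)|^2$ uniformly in $F$. Taking $l=k+1$, we then bound $\sum_i\|a^+(Ve_i)\psi_k\|^2$. Finally,
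$$\|Ve_i\|^2\|\psi_k\|^2=\|a^+(Ve_i)\psi_k\|^2-\eps\|a^-(Ve_i)\psi_k\|^2,$$
so \eqref{number} bounds $\sum_i\|Ve_i\|^2$ uniformly in $F$. This contradicts $\mathfrak n(\Delta)=\infty$.
\end{proof}

For the rest of this section the representation is locally finite. Following \cite{LM}, define Wick polynomials by ${:}\rho(\Delta){:}=\rho(\Delta)$ and
\begin{align}
{:}\rho(\Delta_0)\rho(\Delta_1)\dotsm\rho(\Delta_n){:}&={:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\,\rho(\Delta_0)\notag\\
&\quad-\sum_{j=1}^n{:}\rho(\Delta_1)\dotsm\rho(\Delta_j\cap\Delta_0)\dotsm\rho(\Delta_n){:}\,.\label{rec}
\end{align}
For $\gamma\in\ddot\Gamma(X)$, the same recursion with $\gamma$ in place of $\rho$ produces $(\gamma)_n(\Delta_1\times\dots\times\Delta_n)$.

\begin{lemma}\label{normal}
For $\psi\in\mathfrak D_k$ and $n\in\mathbb N$, there is a unique $\Psi_n\in L^2_{\rm loc}(X^n;\mathfrak F)$ such that, for $h_1,\dots,h_n\in\mathcal V$,
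\begin{equation}\label{Psi}
A^-(h_1)\dotsm A^-(h_n)\psi=\int\overline{h_1(x_1)\dotsm h_n(x_n)}\,\Psi_n(x_1,\dots,x_n)\,d\sigma^{\otimes n}.
\end{equation}
Furthermore, with a constant $c_\Delta$ independent of $n$ and $\psi$,
\begin{gather}
\int_{\Delta^n}\|\Psi_n\|^2d\sigma^{\otimes n}\le c_\Delta^n\,\frac{(k+n)!}{k!}\,\|\psi\|^2,\label{bound}\\
\big({:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}\,\psi,\psi\big)=\int_{\Delta_1\times\dots\times\Delta_n}\|\Psi_n\|^2d\sigma^{\otimes n}.\label{positive}
\end{gather}
\end{lemma}

\begin{proof}
For $\mathbf h=(h_1,\dots,h_n)$ write $A^-_{\mathbf h}:=A^-(h_1)\dotsm A^-(h_n)$. By tameness, $\sum_i\|A^-(e_i)\psi\|^2\le c_\Delta(k+1)\|\psi\|^2$ for an orthonormal basis $(e_i)$ of $\mathcal H_\Delta$. Also $A^-(h)\mathfrak D_k\subset\mathfrak D_{k+1}$. By iteration, the sum of $\|A^-_{\mathbf h}\psi\|^2$ over all $n$-tuples of basis vectors is at most the right-hand side of \eqref{bound}. Hence $\sum_{\mathbf h}h_1(x_1)\dotsm h_n(x_n)A^-_{\mathbf h}\psi$ converges in $L^2(\Delta^n;\mathfrak F)$. Its sum satisfies \eqref{bound} and, by continuity in each $h_j$, also \eqref{Psi} on $\mathcal H_\Delta$. Since \eqref{Psi} determines it, these functions agree for different $\Delta$.

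Let $Q_{\Delta_1,\dots,\Delta_n}(\psi,\psi'):=\sum_{\mathbf h}(A^-_{\mathbf h}\psi,A^-_{\mathbf h}\psi')$, where now $h_j$ runs over an orthonormal basis of $\mathcal H_{\Delta_j}$. By Parseval's identity, for $\psi'=\psi$ this is the right-hand side of \eqref{positive}. In particular, $Q$ does not depend on the bases. Choose them so that $\chi_{\Delta_0}h_j\in\{0,h_j\}$. By \eqref{comm},
$$A^-_{\mathbf h}\,\rho(\Delta_0)=\rho(\Delta_0)A^-_{\mathbf h}+\#\{j\mid\chi_{\Delta_0}h_j=h_j\}\,A^-_{\mathbf h}.$$
Consequently,
$$Q_{\Delta_1,\dots,\Delta_n}(\rho(\Delta_0)\psi,\psi')=Q_{\Delta_0,\Delta_1,\dots,\Delta_n}(\psi,\psi')+\sum_{j=1}^nQ_{\Delta_1,\dots,\Delta_j\cap\Delta_0,\dots,\Delta_n}(\psi,\psi').$$
Comparing with \eqref{rec}, we see by induction that $Q_{\Delta_1,\dots,\Delta_n}$ is the form of ${:}\rho(\Delta_1)\dotsm\rho(\Delta_n){:}$.
\end{proof}

We will use the Kolmogorov existence theorem for point processes \cite[Section~9.2]{DVJ}. It applies to $\mathbb N_0$-valued random variables $\xi_\Delta$, $\Delta\in\mathcal B_0(X)$, such that $\xi_{\Delta\cup\Delta'}=\xi_\Delta+\xi_{\Delta'}$ a.s.\ for disjoint sets, and $\xi_{\Delta_l}\to0$ in probability when $\Delta_l\downarrow\varnothing$. It gives a unique probability measure on $\ddot\Gamma(X)$ under which $(\gamma(\Delta))$ has the finite-dimensional distributions of $(\xi_\Delta)$.

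\begin{theorem}\label{pvm}
For a locally finite quasi-free representation, there is a unique projection-valued measure $E$ on $\Gamma(X)$, acting in $\mathfrak F$, such that
\begin{equation}\label{spectral}
\tilde\rho(\Delta)=\int_{\Gamma(X)}\gamma(\Delta)\,E(d\gamma),\qquad\Delta\in\mathcal B_0(X).
\end{equation}
For each unit vector $\psi\in\mathfrak D$, the point process $(E(\cdot)\psi,\psi)$ has correlation functions $\|\Psi_n\|^2$.
\end{theorem}

\begin{proof}
We first show that the spectrum of $\tilde\rho(\Delta)\ge0$ lies in $\mathbb N_0$. Let $\omega$ be its spectral measure at $\psi\in\mathfrak D$, and let $p_n(t):=t(t-1)\dotsm(t-n+1)$. By \eqref{rec}, ${:}\rho(\Delta)^n{:}=p_n(\rho(\Delta))$. Applying \eqref{positive} to the vector $q(\rho(\Delta))\psi$ gives $\int p_n|q|^2d\omega\ge0$ for every polynomial $q$. Since $\psi$ is analytic, $(1+|p_n|)\omega$ has an exponential moment, so polynomials are dense in its $L^2$-space. We may therefore replace $q$ by the indicator of the interval $(n-2,n-1)$, on which $p_n<0$. Thus $\omega((n-2,n-1))=0$ for all $n\ge2$. As $\mathfrak D$ is dense, the claim follows.

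By Lemma~\ref{tame} and Proposition~\ref{density}, the spectral projections of all $\tilde\rho(\Delta)$ commute. Their joint distributions at a unit vector $\psi\in\mathfrak D$ define $\mathbb N_0$-valued random variables $\xi_\Delta$. These are a.s.\ additive because $\rho(\cdot)\psi$ is additive. Moreover, $\mathbb E\xi_{\Delta_l}=\int_{\Delta_l}\|\Psi_1\|^2d\sigma\to0$ when $\Delta_l\downarrow\varnothing$. We obtain a probability measure $\mu_\psi$ on $\ddot\Gamma(X)$. By \eqref{rec} and \eqref{positive}, $\int(\gamma)_n\,d\mu_\psi=\|\Psi_n\|^2\sigma^{\otimes n}$. For $n=2$ this measure does not charge the diagonal, so $\mu_\psi(\Gamma(X))=1$.

Consider the measurable sets $\Lambda\subset\ddot\Gamma(X)$ for which there is an orthogonal projection $E(\Lambda)$ with $(E(\Lambda)\psi,\psi)=\mu_\psi(\Lambda)$ for all unit $\psi\in\mathfrak D$. Such a projection is unique and is monotone in $\Lambda$. This class contains the algebra of cylinder sets. It is a monotone class, since a monotone sequence of projections converges strongly to a projection. Hence it contains all measurable sets. Countable additivity of $E$ and the equality $E(\Gamma(X))=1$ follow from the same properties of the $\mu_\psi$. Finally, \eqref{spectral} says that $E(\{\gamma(\Delta)=j\})$ is the spectral projection of $\tilde\rho(\Delta)$ at $j$. This holds by construction, and it determines $E$.
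\end{proof}

\section{Application of Theorem~\ref{pvm} to hafnian and pfaffian point processes}\label{s4}

\begin{theorem}\label{main}
Consider an arbitrary quasi-free representation of the CCR or CAR.

{\rm(i)} If $\mathfrak n(\Delta)=\infty$, then the number of particles in $\Delta$ is infinite in every vector state, in the sense of Proposition~\ref{infinite}.

{\rm(ii)} If $\mathfrak n(\Delta)<\infty$ for all $\Delta\in\mathcal B_0(X)$, then the operators \eqref{rho} are essentially self-adjoint in $\mathfrak F$ and have the joint spectral resolution \eqref{spectral}. The measure $\mu:=(E(\cdot)\Omega,\Omega)$ is the unique point process with correlation functions \eqref{corr}, where $\lambda,\mathcal K_1,\mathcal K_2$ are given by Proposition~\ref{kernels}. The assignment
$$\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega\mapsto\gamma(\Delta_1)\dotsm\gamma(\Delta_n),\qquad n\ge0,$$
extends to a unitary operator from the closed span of these vectors onto $L^2(\Gamma(X),\mu)$.

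{\rm(iii)} For every admissible pair, and every $\lambda\in L^2_{\rm loc}(X)$ if $\eps=1$, a point process with correlation functions \eqref{corr} exists and arises as in {\rm(ii)}.
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{infinite}, and (iii) follows from (ii) and Proposition~\ref{kernels}. For (ii), in view of Section~\ref{s3}, the main task is to compute $\|\Psi_n\|^2$ for $\psi=\Omega$.

Let $b_j=a^-(u_j)+a^+(v_j)+z_j$, with $z_j=0$ if $\eps=-1$. Moving the annihilation operators to the right gives
\begin{equation}\label{order}
b_1\dotsm b_n\Omega=\sum_\pi s(\pi)\prod_{\{i<j\}\in\pi}\kappa_{ij}\prod_{l\text{ unpaired}}\big(a^+(v_l)+z_l\big)\,\Omega,
\end{equation}
where $\kappa_{ij}=(v_j,u_i)$. Here $\pi$ runs over the sets of disjoint pairs in $\{1,\dots,n\}$, the sign $s(\pi)$ depends only on $\pi$ and $\eps$, and the last product is in increasing order. Denote the right-hand side, for arbitrary numbers $\kappa_{ij}$, by $\Theta(\kappa_{ij};v_l;z_l)$. It is continuous in its arguments. Applying \eqref{order} to $b_j=A^-(h_j)$ and using Proposition~\ref{kernels}, we obtain
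\begin{equation}\label{explicit}
\Psi_n(x_1,\dots,x_n)=\Theta\big(\mathcal K_2(x_i,x_j);v(x_l);\lambda(x_l)\big)\quad\text{a.e.}
\end{equation}
Indeed, in each summand every variable occurs in exactly one factor. So the right-hand side is locally square-integrable and satisfies \eqref{Psi}.

Now fix distinct points $x_1,\dots,x_n$. Although $U$ has no pointwise values, we can approximate \eqref{explicit} by a vector of the form \eqref{order}. We work in the Fock space over $\mathcal E\oplus\mathbb C^n$, which contains $\mathfrak F$. Let $(d_j)$ be the standard basis of $\mathbb C^n$. For $t>0$ take
$$v_j:=v(x_j)\oplus td_j,\qquad u_i:=0\oplus t^{-1}\sum_j\overline{\mathcal K_2(x_i,x_j)}\,d_j,\qquad z_j:=\lambda(x_j).$$
Then $(v_j,u_i)=\mathcal K_2(x_i,x_j)$. By \eqref{order} and \eqref{explicit},
$$\|\Psi_n(x_1,\dots,x_n)\|^2=\lim_{t\to0}\,(b_n^*\dotsm b_1^*b_1\dotsm b_n\Omega,\Omega).$$
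We evaluate this by \eqref{wick}. The ordered pairs $(b_i^*,b_j^*)$, $(b_i^*,b_j)$ and $(b_i,b_j)$ have the respective weights
$$\eps\,\overline{\mathcal K_2(x_i,x_j)},\qquad\overline{\mathcal K_1(x_i,x_j)}+t^2\delta_{ij},\qquad\mathcal K_2(x_i,x_j).$$
Pairs $(b_i,b_j^*)$, whose weights may diverge as $t\to0$, do not occur. So the limit is the loop hafnian or pfaffian built from these weights at $t=0$.

Reorder the indices as $b_1^*,b_1,\dots,b_n^*,b_n$. This permutation is even, since it is obtained by moving $b_j^*$ past $2(j-1)$ symbols for $j=2,\dots,n$. It therefore changes neither the loop hafnian nor the pfaffian. The matrix now has blocks $\overline{\mathbb K(x_i,x_j)}$, and the singleton weights are $\overline{\ell(x_i)}$. Since $\|\Psi_n\|^2$ is real, complex conjugation yields \eqref{corr}.

By \eqref{bound}, $\int(1+t)^{\gamma(\Delta)}d\mu\le\sum_n(c_\Delta t)^n<\infty$ for small $t>0$. Thus every vector $(\gamma(\Delta_1),\dots,\gamma(\Delta_n))$ has an exponential moment. It follows that the correlation functions determine $\mu$, and that polynomials in the variables $\gamma(\Delta)$ are dense in $L^2(\mu)$. The required unitary operator is the inverse of the isometry $L^2(\mu)\ni\varphi\mapsto(\int\varphi\,dE)\Omega$.
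\end{proof}

\begin{remark}
If we write $A^-(x)\psi:=\Psi_1(x)$, then $(\rho(\Delta)\psi,\psi)=\int_\Delta\|A^-(x)\psi\|^2\sigma(dx)$. So $\rho(\Delta)$ is indeed $\int_\Delta A^+(x)A^-(x)\,\sigma(dx)$, and for Example~\ref{exAL} we recover the main theorem of \cite{AL1}. The case $\eps=-1$ is the continuous analogue of Koshida's result. It includes the determinantal processes with Hermitian kernels \cite{LM} and with $J$-Hermitian kernels \cite{AL2}.
\end{remark}

\section{Application of Theorem~\ref{main} to Cox processes}\label{s5}

In this section $\eps=1$. For an operator $L$ put $\bar Lh:=\overline{L\bar h}$. Given a regular pair and $\Delta\in\mathcal B_0(X)$, consider the self-adjoint Hilbert--Schmidt operator
$$C:=\begin{bmatrix}K_1^\Delta&K_2^\Delta\\ \bar K_2^\Delta&\bar K_1^\Delta\end{bmatrix}\quad\text{in }\mathcal H_\Delta\oplus\mathcal H_\Delta.$$
Its kernel $C(x,y)$ is $\mathbb K(x,y)$ with the two columns interchanged. We regard $\ell$ as a vector in this space, and functions on $\Delta$ act by multiplication on both components. The next lemma has finite-dimensional counterparts: see \cite{PS} for the generating function, and \cite{AKG} for the recovery of the spectrum from the total count.

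\begin{lemma}\label{generating}
Let $\mu$ be a point process satisfying \eqref{corr} with a regular pair and $\lambda\in L^2_{\rm loc}(X)$.

{\rm(i)} For a bounded measurable $f$ that vanishes outside $\Delta$ and satisfies $\|f\|_\infty\|C\|_2<1$,
\begin{multline}\label{gf}
\int\prod_{x\in\gamma}(1+f(x))\,\mu(d\gamma)=\exp\Big(\int f(x)\mathcal K_1(x,x)\,\sigma(dx)\\
+\sum_{m\ge2}\frac{\Tr\big((fC)^m\big)}{2m}+\frac12\sum_{m\ge1}\big((fC)^{m-1}f\ell,\ell\big)\Big).
\end{multline}

{\rm(ii)} The function $\Phi(s):=\int(1-s)^{\gamma(\Delta)}\mu(d\gamma)$ is holomorphic near $0$. If $c\ne0$ is an eigenvalue of $C$, then $\Phi$ has no holomorphic continuation to a connected open set containing $0$ and $-1/c$.
\end{lemma}

\begin{proof}
(i) The left-hand side is $1+\sum_{n\ge1}\frac1{n!}\int f^{\otimes n}k^{(n)}d\sigma^{\otimes n}$. In \eqref{corr}, each point $x_i$ carries two indices. A partition $\nu$ therefore links the points into cycles and paths, each path ending in two singletons. The integral factorizes over these components. By the exponential formula, the series is the exponential of the same series restricted to connected partitions.

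The cycle on one point gives the first term in \eqref{gf}. To describe another connected partition on $m$ points, list the points in the order of traversal and choose at each point the index through which one leaves it. Each cycle is obtained $2m$ times and each path twice. Summing over the choices of indices gives
$$\operatorname{tr}\big(C(x_1,x_2)\dotsm C(x_m,x_1)\big)\quad\text{and}\quad\ell(x_1)^*C(x_1,x_2)\dotsm C(x_{m-1},x_m)\ell(x_m),$$
respectively. The $m!$ orderings cancel the factor $1/m!$, and integration gives \eqref{gf}. Replacing $f$, $\lambda$ and all kernels by their moduli does not change $\|C\|_2$, so every series and integral above converges absolutely.

(ii) Let $(w_j)$ be an orthonormal basis with $Cw_j=c_jw_j$. For small $s$, formula \eqref{gf} with $f=-s\chi_\Delta$ gives
$$\frac{\Phi'(s)}{\Phi(s)}=-\Tr K_1^\Delta+\frac12\sum_j\frac{sc_j^2}{1+sc_j}-\frac12\sum_j\frac{|(\ell,w_j)|^2}{(1+sc_j)^2}.$$
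Since $\sum_jc_j^2<\infty$, the right-hand side is meromorphic in $\mathbb C$. Its residue at $-1/c$ is $-d/2$, where $d$ is the multiplicity of $c$. The identity would persist under continuation, but the logarithmic derivative of a nonzero holomorphic function has nonnegative residues.
\end{proof}

Condition (b) below is known in quantum optics as classicality of a Gaussian state. The implication (a)$\Rightarrow$(b) shows that its failure is always visible in the particle positions alone.

\begin{theorem}\label{cox}
Let $\eps=1$, and let $\mu$ be as in Theorem~\ref{main}\,{\rm(ii)}. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu$ is a Cox process;
\item[\rm(b)] $|(K_2\bar h,h)|\le(K_1h,h)$ for all $h\in\mathcal V$;
\item[\rm(c)] $\mu=\Pi_R$ with $R=|\lambda+G|^2$, for a centered complex Gaussian field $G$ satisfying \eqref{gauss} a.e.
\end{itemize}
\end{theorem}

\begin{proof}
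Clearly (c) implies (a). Assume (a), and let $\eta$ be the random intensity measure. For small $s>0$ we have $\Phi(s)=\mathbb Ee^{-s\eta(\Delta)}$, so $\Phi$ continues holomorphically to $\Re s>0$. By Lemma~\ref{generating}\,(ii), $C\ge0$. Evaluating the form of $C$ at $(h,\bar h)$ gives
$$q(h):=2(K_1h,h)+2\Re(K_2\bar h,h)\ge0,\qquad h\in\mathcal H_\Delta.$$
Multiplying $h$ by a suitable number of modulus one, we obtain (b).

Assume (b). Then $q$ is a nonnegative quadratic form on the real vector space $\mathcal V$. Let $Z(h)$ be a centered real Gaussian process, real-linear in $h$, with variance $q(h)$. The variable $G_h:=\frac12(Z(h)+iZ(ih))$ is antilinear in $h$, and
\begin{align*}
\mathbb E|G_h|^2&=\tfrac14\big(q(h)+q(ih)\big)=(K_1h,h),\\
\Re\,\mathbb EG_h^2&=\tfrac14\big(q(h)-q(ih)\big)=\Re(K_2\bar h,h).
\end{align*}
Replacing $h$ by $e^{i\pi/4}h$ shows that $\mathbb EG_h^2=(K_2\bar h,h)$.

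On $\mathcal H_\Delta$, the map $h\mapsto G_h$ has squared Hilbert--Schmidt norm $\Tr K_1^\Delta$. As in Proposition~\ref{kernels}, $G_h=\int\bar hG\,d\sigma$ for a locally square-integrable function $G$ with values in the closed complex span of the $Z(h)$. A jointly measurable version of $G$ is a Gaussian field, and polarization gives \eqref{gauss} a.e. Also $\mathbb E|G(x)|^2=\mathcal K_1(x,x)$ a.e., since both sides integrate to $\Tr K_1^\Delta$ over every $\Delta$. Hence $\Pi_R$ has correlation functions \eqref{corr}, and it equals $\mu$ by uniqueness.
\end{proof}

\begin{example}
Consider the bosonic representation from Example~\ref{exBog}, and let $h=\chi_\Delta$ for a cube $\Delta$. Since $\hat h\ne0$ a.e.,
$$|(K_2\bar h,h)|=\int\sinh r\cosh r\,|\hat h|^2dp>\int\sinh^2r\,|\hat h|^2dp=(K_1h,h).$$
So these stationary processes are never Cox. The second-order term in \eqref{gf} gives
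$$\operatorname{Var}\gamma(\Delta)-\mathbb E\gamma(\Delta)=\tfrac12\|C\|_2^2-\lambda^2\int(1-e^{-2r})|\hat h|^2dp.$$
For large $\lambda$, the count in $\Delta$ thus fluctuates less than a Poisson variable with the same mean.
\end{example}

\section{Necessity of the admissibility condition}\label{s6}

Let $\lambda=0$ and $\eps=\pm1$. If $\eps=-1$ and $\mathcal K_2=0$, then \eqref{adm} reads $0\le K_1\le1$, which is the Macchi--Soshnikov existence criterion \cite{Macchi,Soshnikov}. In general, \eqref{adm} cannot be necessary for the existence of a single process, because different pairs may give the same correlation functions.

\begin{example}
Let $\Delta_1,\Delta_2\subset\R$ be disjoint unit intervals. Let $\mathcal K_1$ be the indicator of $\Delta_1^2\cup\Delta_2^2$, and let $\mathcal K_2$ be $\sqrt2$ times the indicator of $(\Delta_1\times\Delta_2)\cup(\Delta_2\times\Delta_1)$. This pair is admissible for $\eps=1$. Interchanging the two indices of each point in $\Delta_2$ preserves the hafnians and produces the pair $(\mathcal K_1+\mathcal K_2,0)$. The latter is not admissible, as its first operator has the eigenvalue $1-\sqrt2$.
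\end{example}

Nevertheless, \eqref{adm} is the weakest sufficient condition that is stable under restrictions and local unitary changes of basis. For a regular pair and a unitary operator $Y$ in $\mathcal H_\Delta$, define the {\it rotated pair} as the kernels of $Y^*K_1^\Delta Y$ and $Y^*K_2^\Delta\bar Y$, extended by zero outside $\Delta^2$. With the diagonal fixed by the trace condition, it is again regular.

\begin{theorem}\label{converse}
A regular pair is admissible if and only if, for each of its rotated pairs, there is a point process with correlation functions \eqref{corr}, where $\lambda=0$.
\end{theorem}

\begin{proof}
The form \eqref{adm} of a rotated pair at $(f,h)$ is the original form at $(Y\chi_\Delta f,Y\chi_\Delta h)$ plus $\|\chi_{X\setminus\Delta}h\|^2$. So rotations preserve admissibility, and Theorem~\ref{main}\,(iii) gives one implication.

For the other, fix $\Delta$ with $\sigma(\Delta)>0$ and write $K_j$ for $K_j^\Delta$. Split $\Delta$ into sets $\Delta_1,\Delta_2,\Delta_3$ of positive measure; each $\mathcal H_{\Delta_j}$ is infinite-dimensional. Let $(e_i)_{i\ge1}$ be an orthonormal basis of $\mathcal H_\Delta$. For $j=1,2$ and $l\ge1$, let $P_{j,l}$ be the projection onto the closed span of $e_j$ and the vectors $e_{3i+j}$, $i\ge l$. There is a unitary $Y_l$ with $Y_l\chi_{\Delta_j}Y_l^*=P_{j,l}$ for $j=1,2$. Write $\mathbb E_l$ for the expectation under the process of the pair rotated by $Y_l$, and put $\xi_j:=\gamma(\Delta_j)$. As $l\to\infty$, $P_{j,l}$ converges strongly to the projection onto $\mathbb Ce_j$. This allows us to pass to the limit in the traces and Hilbert--Schmidt norms below.

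{\it The case $\eps=-1$.} Given $f,h\in\mathcal H_\Delta$, choose the basis so that $f=f_1e_1+f_2e_2$, $h=h_1e_1+h_2e_2$ and $(K_1e_1,e_2)=0$. Put $n_j:=(K_1e_j,e_j)$ and $\kappa:=(K_2\bar e_2,e_1)$, and note that $(K_2\bar e_j,e_j)=0$. By \eqref{corr}, $\mathbb E_l\xi_j=\Tr(P_{j,l}K_1)$ and
$$\mathbb E_l\,\xi_i(\xi_j-\delta_{ij})=\mathbb E_l\xi_i\,\mathbb E_l\xi_j-\|P_{i,l}K_1P_{j,l}\|_2^2+\|P_{i,l}K_2\bar P_{j,l}\|_2^2.$$
Hence $\mathbb E_l\xi_j\to n_j$, $\mathbb E_l\xi_j^2\to n_j$ and $\mathbb E_l\xi_1\xi_2\to n_1n_2+|\kappa|^2$. Nonnegativity of the variance gives $0\le n_j\le1$. Since $\xi_1-\xi_2$ is an integer, $(\xi_1-\xi_2)^2\pm(\xi_1-\xi_2)\ge0$. In the limit, this gives $|\kappa|^2\le n_1(1-n_2)$ and $|\kappa|^2\le n_2(1-n_1)$. The left-hand side of \eqref{adm} is the sum of
$$n_2|f_2|^2+2\Re(\kappa\bar f_2\bar h_1)+(1-n_1)|h_1|^2\quad\text{and}\quad n_1|f_1|^2-2\Re(\kappa\bar f_1\bar h_2)+(1-n_2)|h_2|^2,$$
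and both are nonnegative.

{\it The case $\eps=1$.} The operator $C$ of a rotated pair is $(Y\oplus\bar Y)^*C(Y\oplus\bar Y)$, so $\Phi$ does not depend on $Y$. Being a probability generating function in $1-s$, it is holomorphic in the disc $|1-s|<1$. By Lemma~\ref{generating}\,(ii), $C\ge-\frac12$. Apply \eqref{gf} to $-s\chi_\Delta+t\chi_{\Delta_1}$ and differentiate at $t=0$. For small $s$ we get
$$\mathbb E_l\big(\xi_1(1-s)^{\gamma(\Delta)-1}\big)=\Phi(s)\Big[\Tr(P_{1,l}K_1)-\frac s2\Tr\big((P_{1,l}\oplus\bar P_{1,l})C^2(1+sC)^{-1}\big)\Big].$$
Both sides are holomorphic near $[0,1]$, so the identity holds on this interval. There the left-hand side is nonnegative, and $\Phi>0$ on $[0,1)$. By continuity, the bracket is nonnegative at $s=1$.

Let $l\to\infty$ and put $w:=(e_1,0)$. The operator $C$ commutes with the antiunitary map $(f,h)\mapsto(\bar h,\bar f)$, so $w$ and $(0,\bar e_1)$ contribute equally to the limiting trace. We obtain $(Cw,w)\ge(C^2(1+C)^{-1}w,w)$, that is, $((1+C)^{-1}w,w)\le1$. Here $e_1$ is an arbitrary unit vector. If $P$ is the projection onto $\mathcal H_\Delta\oplus0$, it follows that
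$$\|P(1+C)^{-1/2}\|=\|(1+C)^{-1/2}P\|\le1,$$
and hence $P\le1+C$. Evaluating this inequality at $(f,\bar h)$ gives \eqref{adm}.
\end{proof}

\section{Application of Theorem~\ref{pvm} to tail events}\label{s7}

A set $\Lambda\subset\Gamma(X)$ is a {\it tail event} if, for every $\Delta\in\mathcal B_0(X)$, it belongs to the $\sigma$-algebra generated by the variables $\gamma(\Delta')$ with $\Delta'\cap\Delta=\varnothing$. We use the principle of Lanford and Ruelle \cite{LR} that observables at infinity are central. For this it matters that $E$ acts in the whole Fock space. Denote by $W:=U+V$ the real-linear map from $\mathcal V$ to $\mathcal E$.

\begin{theorem}\label{tail}
Let $\mu$ be as in Theorem~\ref{main}\,{\rm(ii)}. Every tail event has probability $0$ or $1$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\eps=-1$;
\item[\rm(b)] $\eps=1$, and $(K_1h,h)\le c\|h\|^2$ on $\mathcal V$ for some $c$;
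\item[\rm(c)] $\eps=1$, and $W\mathcal V$ is dense in $\mathcal E$.
\end{itemize}
\end{theorem}

\begin{proof}
The scalar $[b(g),b(g')]_\eps$ equals $2i\Im(g',g)$ for $\eps=1$ and $2\Re(g',g)$ for $\eps=-1$. Let $\mathcal R:=W\mathcal V$, and let $\mathcal R'$ be the set of $g\in\mathcal E$ for which this scalar vanishes for all $g'\in\mathcal R$.

We claim that $\mathcal R+\mathcal R'$ is dense in $\mathcal E$. This is clear in case (c). In case (a), $\mathcal R'$ is the real orthogonal complement of $\mathcal R$. In case (b), the real orthogonal complement of $\mathcal R+\mathcal R'$ is $i(\mathcal R'\cap\overline{\mathcal R})$, so we must show that this intersection is zero. By (b) and \eqref{UV}, $W$ extends to a bounded map on $\mathcal H$ with $\Im(Wh,Wf)=\Im(h,f)$. Hence
$$\|h\|^2=\Im(W(ih),Wh)\le\|W\|\,\|h\|\,\|Wh\|,$$
so $W$ has closed range and $\overline{\mathcal R}=W\mathcal H$. If $Wh\in\mathcal R'$, then $\Im(h,f)=0$ for all $f\in\mathcal V$, and $h=0$. This proves the claim.

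Let $\Lambda$ be a tail event. Let $\mathcal M$ be the set of $g\in\mathcal E$ such that $E(\Lambda)$ commutes with $e^{it\tilde b(g)}$ for all $t\in\R$. This is a closed real subspace. For $\eps=1$, that follows from the Weyl relations and the strong continuity of $g\mapsto e^{i\tilde b(g)}$. For $\eps=-1$, it follows from $\|b(g)\|=\|g\|$ and real linearity.

Let $h\in\mathcal H_\Delta$. By \eqref{comm}, the operator $b(Wh)=A^+(h)+A^-(h)-2\Re\phi(h)$ commutes with $\rho(\Delta')$ whenever $\Delta'\cap\Delta=\varnothing$. By Lemma~\ref{tame}, $e^{it\tilde b(Wh)}$ commutes with each $E(\{\gamma(\Delta')=j\})$. The events whose projections commute with a given bounded operator form a $\sigma$-algebra, so $Wh\in\mathcal M$. Thus $\mathcal R\subset\mathcal M$.

Let $g\in\mathcal R'$. Then $[b(g),A^+(h)+A^-(h)]_\eps=0$ for all $h\in\mathcal V$. Using this for $h$ and $ih$, we get $[b(g),A^\pm(h)]_\eps=0$. Hence $b(g)$ commutes with each $A^+(e)A^-(e)$, and so with each $\rho(\Delta)$. By Lemma~\ref{tame} again, $g\in\mathcal M$.

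Therefore $\mathcal M=\mathcal E$. The Fock representation is irreducible \cite[Section~5.2.1]{BR}, so the projection $E(\Lambda)$ is $0$ or $1$.
\end{proof}

\begin{example}
For the bosonic representation from Example~\ref{exBog}, $Wh=e^{-r(D)}\Re h+ie^{r(D)}\Im h$. Each space $e^{\pm r(D)}\mathcal V$ is translation invariant and contains a function whose Fourier transform is nonzero a.e. By Wiener's theorem, it is dense in $\mathcal H$. Since $e^{\pm r(D)}$ preserves real functions, (c) holds. In particular, the process of the Bogoliubov ground state has a trivial tail, although its operator $K_1$ is unbounded.

Some assumption is needed when $\eps=1$. If $G(x)$ is one and the same standard Gaussian variable for all $x\in\R^d$, then the asymptotic density of $\Pi_{|G|^2}$ is a non-constant tail variable.
\end{example}

\end{document}
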